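\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loss}{\operatorname{loss}}

\title{A Lower Bound of $35r/8$ for the Erd\H{o}s--Lov\'asz Cover Number Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $g(r)$, the least number of edges that an intersecting $r$-uniform
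hypergraph can have if its cover number is $r$.  Sivashankar recently raised
the lower bound of Erd\H{o}s and Lov\'asz from about $8r/3$ to about $3.053r$.
We prove that $g(r)\ge(35/8-o(1))r=(4.375-o(1))r$.  More generally, every
intersecting $r$-uniform hypergraph with $m$ edges has a cover of size at most
$m/10+(9/16+o(1))r$.  The proof combines a random local search with Brouwer's
fixed point theorem and Kahn's edge-colouring theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cover number} $\tau(\cH)$ of a hypergraph $\cH$ is the least size of
a \emph{cover}, that is, of a vertex set which meets all edges.  We call $\cH$
\emph{intersecting} if it has no two disjoint edges.  In that case each edge
is a cover, so $\tau(\cH)\le r$ when $\cH$ is $r$-uniform.

Erd\H{o}s and Lov\'asz~\cite{EL} asked for the least number $g(r)$ of edges
with which equality can hold, and showed that $g(r)\ge 8r/3-3$.  The problem
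became one of Erd\H{o}s's favourites~\cite{Erdos}.  Kahn~\cite{KahnEL} proved
that $g(r)=O(r)$.  For small values of $r$ see Bar\'at~\cite{Barat}, and for
recent variants see~\cite{BJS,WWY}.  The constant $8/3$ was first improved by
Sivashankar~\cite{Siv}, who proved that $g(r)\ge 3r-4$ for all $r$ and that
\[
  g(r)\ge\left(\frac{41-\sqrt{19}}{12}-o(1)\right)r\approx 3.053r.
\]
To our knowledge this is the best asymptotic lower bound to date.  We replace
the constant by $4.375$.

\begin{theorem}\label{thm:main}
Given $\eta>0$, the following statements hold for all sufficiently large $r$.
\begin{enumerate}
\item[(i)] Every intersecting $r$-uniform hypergraph $\cH$ with $m$ edges
satisfies
\[
  \tau(\cH)\le\frac m{10}+\left(\frac9{16}+\eta\right)r.
\]
\item[(ii)] We have
\[
  g(r)\ge\left(\frac{35}8-\eta\right)r.
\]
\end{enumerate}
\end{theorem}

Part~(ii) follows from part~(i), applied with $\eta/10$ to a hypergraph with
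$\tau(\cH)=r$.  The theorem is asymptotic, and it does not improve the bound
$3r-4$ for small $r$.

The theorem bears on two neighbouring problems.  Meyer~\cite{Meyer} asked how
few edges a maximal intersecting $r$-uniform hypergraph can have.  Such a
hypergraph has cover number $r$, so it has at least $(35/8-o(1))r$ edges.  The
earlier bounds were $3r$, by Dow, Drake, F\"uredi, and Larson~\cite{DDFL}, and
the bound of~\cite{Siv} displayed above.  In connection with Ryser's
conjecture, Mansour, Song, and Yuster~\cite{MSY} asked how few edges an
intersecting $r$-partite $r$-uniform hypergraph with $\tau\ge r-1$ can have.
Aharoni, Bar\'at, and Wanless~\cite{ABW} proved the lower bound
$293r/96-O(1)\approx3.052r$.  Part~(i) raises this to $(35/8-o(1))r$ as well.

As in~\cite{Siv}, we peel off vertices of large degree, regard the remaining
edges as points to be covered by blocks, and finish with Kahn's edge-colouring
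theorem.  The difficulty is that two edges may share a positive proportion of
their vertices.  When this does not happen, Kahn~\cite{KahnEL} showed that
$\tau=r$ is impossible with $O(r)$ edges.  In~\cite{Siv} the repeated
intersections are deleted from an auxiliary hypergraph.  Our argument keeps
them.

The blocks through any one point $x$ cover all the points.  We run a local
search which forms disjoint pieces from such blocks, and we label each piece
with the point $x$ that supplied it.  The block containing a piece also covers
its label at no extra cost.  The main new step is to arrange that the labels
are the very points which the search leaves uncovered.  A fixed point argument
achieves this in expectation, and Kahn's theorem converts the expectations
into a cover.

Several ingredients have precedents.  Lemma~\ref{lem:count}(i) is a form of the
local search bound of Hurkens and Schrijver~\cite{HS}.  Packing sets in phases
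of decreasing size is familiar from set cover algorithms, for instance those
of Duh and F\"urer~\cite{DF} and of Athanassopoulos, Caragiannis, and
Kaklamanis~\cite{ACK}.  The recursion in Lemma~\ref{lem:prices} is the usual
max-product recursion, and Lemma~\ref{lem:local} uses a coupling in the style
of Bubley and Dyer~\cite{BD}.  The plan of handling large codegrees by a random
local structure with weak long-range dependence, and only then applying a
nibble theorem, comes from Kahn and Kayll~\cite{KK}.

\section{The Reduction to Bounded Degree}\label{sec:reduction}

Let $\cH$ be as in Theorem~\ref{thm:main}(i).  As long as some vertex lies in
ten or more of the remaining edges, select it and discard those edges.  If
$\cJ$ is what remains and $n=|E(\cJ)|$, then at most $(m-n)/10$ vertices were
selected.  Thus $\tau(\cH)\le(m-n)/10+\tau(\cJ)$, and the theorem follows from
the next lemma.

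\begin{lemma}\label{lem:residual}
Let $\eta>0$ and let $r$ be sufficiently large.  If $\cJ$ is an intersecting
$r$-uniform hypergraph with $n$ edges and maximum degree at most $9$, then
\[
  \tau(\cJ)\le\frac n{10}+\left(\frac9{16}+\eta\right)r.
\]
\end{lemma}

If $n<r$, then covering the edges two at a time gives $\tau(\cJ)\le r/2$.  If
$n>35r/8$, then the bound $\tau(\cJ)\le r$ suffices.  So we assume from now on
that
\begin{equation}\label{eq:range}
  r\le n\le 35r/8.
\end{equation}
We fix a small $\eps>0$ with $1/\eps$ an integer, and take $r$ large in terms
of $\eps$.  We write $A\lesssim B$, or $B\gtrsim A$, if $A\le B+O(\eps n)$ with
an absolute implied constant.

Put $V:=E(\cJ)$ and call its elements \emph{points}.  Each vertex of $\cJ$
determines a \emph{block}, consisting of the points that contain it.  Blocks
have size at most $9$, any two points lie in a common block, and $\tau(\cJ)$ is
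the least number of blocks with union $V$.  For each $x\in V$, the at most $r$
blocks through $x$ cover $V$.  Assigning each point to one of them gives a
partition $\cO_x$ of $V$ into at most $r$ \emph{parts}.  Every part of $\cO_x$
lies in a block together with $x$.

A \emph{state} $X$ is a partition of $V$ into \emph{pieces} of size at most
$5$, in which every piece $S$ with $|S|\ge2$ carries a \emph{label} $x\in V$
such that $S$ lies in a part of $\cO_x$.  A point which forms a piece by itself
is \emph{free}.  We write $X(v)$ for the piece containing $v$, together with
its label if it has one.  For a random state, put
\[
  k_x:=\EE[\text{number of pieces labelled }x],\qquad
  \ell_x:=\PP(x\text{ is free}),\qquad
  k:=\sum_xk_x,\qquad \ell:=\sum_x\ell_x.
\]

Suppose for a moment that $X$ is deterministic and that its labels are distinct
free points.  Then $k$ blocks cover the labelled pieces and their labels, and
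the other $\ell-k$ free points can be covered in pairs.  This gives
$\tau(\cJ)\le(k+\ell+1)/2$.  We will show that nearly the same bound holds for
a random state with $k_x\le\ell_x$ for all $x$, provided that it is local in
the following sense.

A random state $X$ is \emph{$C$-local} if it has these two properties.
\begin{enumerate}
\item[(L1)] For all $v,x\in V$, the probability that $v$ lies in a piece
labelled $x$ is at most $C/n$.
\item[(L2)] There is a symmetric function $G\colon V\times V\to[0,\infty)$ with
$\sum_{u,v}G(u,v)\le Cn$ such that
\[
  \bigl|\PP(E\cap E')-\PP(E)\PP(E')\bigr|\le\sum_{u\in U}\sum_{v\in U'}G(u,v)
\]
whenever $U,U'\subseteq V$, the event $E$ is determined by $(X(u))_{u\in U}$,
and the event $E'$ is determined by $(X(v))_{v\in U'}$.
\end{enumerate}

Section~\ref{sec:count} proves counting bounds for locally optimal partitions.
Section~\ref{sec:search} uses them to construct a suitable local random state.
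Section~\ref{sec:round} turns that state into a cover and proves
Lemma~\ref{lem:residual}.

\section{The Local Counting Bounds}\label{sec:count}

A \emph{rule} consists of a number $j\in\{3,4\}$ and two functions
$\varphi,\psi$ on $\{0,\ldots,j\}$.  We use three rules.
\begin{itemize}
\item For $j=3,4$, the \emph{$j$-packing rule} has $\varphi(j)=\psi(j)=1$.
\item The \emph{mixed rule} has $j=4$, $\varphi(3)=\psi(3)=1$,
$\varphi(4)=2+\eps$, and $\psi(4)=3$.
\end{itemize}
All other values are zero.  In each case $\varphi$ and $\psi$ are convex and
take values in $[0,3]\cap\eps\mathbb Z$.

Fix a rule.  Let $\cP$ and $\cO$ be partitions of a finite set $W$ into sets of
size at most $j$, which we again call pieces and parts.  For a subset $R$ of a
piece $S$, put $\loss(R):=\psi(|S|)-\psi(|S\setminus R|)$.  For any
$R\subseteq W$, put
\begin{equation}\label{eq:gain}
  \Gamma(R):=\sum_{A\in\cO}\varphi(|A\cap R|)-\sum_{S\in\cP}\loss(R\cap S).
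\end{equation}
This scores the move which takes the points of $R$ out of their pieces and
regroups them according to $\cO$.  We say that $\cP$ is \emph{$M$-stable} if
$\Gamma(R)\le0$ whenever $|R|\le M$.  For a function $y$ on $W$, we write
$y(T):=\sum_{v\in T}y(v)$.

\begin{lemma}\label{lem:prices}
There is a positive integer $M=M(\eps)$ with the following property.  If $\cP$
is $M$-stable, then there are functions $y,z$ on $W$ with $0\le z\le y$ such
that
\begin{equation}\label{eq:piece}
  y(v)+z(S\setminus\{v\})\le\psi(|S|)\qquad(v\in S)
\end{equation}
for every piece $S$, and
\begin{equation}\label{eq:part}
  z(v)+y(T\setminus\{v\})\ge\varphi(|T|)\qquad(v\in T\subseteq A)
\end{equation}
for all but at most $\eps|W|$ parts $A$.  For the packing rules, $y$ and $z$
are integer-valued.
\end{lemma}

\begin{proof}
Let $S_v$ and $A_v$ be the piece and the part containing $v$.  Set $z_0:=0$ and
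\begin{align*}
  y_i(v)&:=\min_{v\in R\subseteq S_v}
     \bigl(\loss(R)-z_i(R\setminus\{v\})\bigr),\\
  z_{i+1}(v)&:=\max_{v\in T\subseteq A_v}
     \bigl(\varphi(|T|)-y_i(T\setminus\{v\})\bigr).
\end{align*}
The choice $T=\{v\}$ gives $z_1\ge z_0$.  By induction, $z_i$ is nondecreasing
in $i$ and $y_i$ is nonincreasing in $i$.  Also $y_i\le3$.  We claim that, for
a suitable $M$, we have $z_i\le y_i$ for all $i\le3\eps^{-2}$.

By a \emph{list} we mean a multiset of subsets $T$ of parts, together with a
multiset of subsets $R$ of pieces.  Its \emph{value} is
$\sum_T\varphi(|T|)-\sum_R\loss(R)$, and its \emph{imbalance} is the function
$\sum_T\one_T-\sum_R\one_R$ on $W$.  By induction, $z_i(v)$ is the value of a
list with imbalance $\one_{\{v\}}$, and $-y_i(v)$ is the value of a list with
imbalance $-\one_{\{v\}}$.  (For $z_0(v)$, use the single set $T=\{v\}$.)  The
sizes of these lists are bounded in terms of $i$.  Hence we can choose $M$ so
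that, for $i\le3\eps^{-2}$, the number $z_i(v)-y_i(v)$ is the value of a list
which involves at most $M$ points and satisfies
$\sum_T\one_T=\sum_R\one_R=:f$.

If two sets $T$ in the same part are incomparable, replace them by their union
and their intersection.  Do the same for two sets $R$ in the same piece.  This
preserves $f$, and by convexity it does not decrease the value.  It increases
the sum of the squares of the sizes of the sets, so the procedure stops.  At
that point the sets in each part, and in each piece, form a chain.  The value
is then $\sum_{h\ge1}\Gamma(\{u:f(u)\ge h\})$, which is at most $0$ by
stability.  This proves the claim.

For $i\le3\eps^{-2}$, therefore, $z_i(v)$ lies in $[0,3]\cap\eps\mathbb Z$, and
so it increases at most $3/\eps$ times in this range.  For some $i<3\eps^{-2}$,
the functions $z_i$ and $z_{i+1}$ thus differ at no more than $\eps|W|$ points.
Take $y:=y_i$ and $z:=z_i$.  The choice $R=S_v$ gives~\eqref{eq:piece}, and
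\eqref{eq:part} holds for every part on which $z_i=z_{i+1}$.  Integrality is
clear from the recursion.
\end{proof}

We fix this value of $M$ for the rest of the paper.

\begin{lemma}\label{lem:count}
Suppose that $\cP$ is $M$-stable and $|\cO|\le r$.  Let $n_i$ be the number of
pieces of size $i$.
\begin{enumerate}
\item[(i)] For the $j$-packing rule, if all pieces have size $1$ or $j$, then
\[
  jn_j\ge2\bigl(|W|-(j-1)r\bigr)-2\eps|W|.
\]
\item[(ii)] For the mixed rule, if no piece has size $2$, then
\[
  5n_1+6n_3+3n_4\le10r+20\eps|W|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y,z$ from Lemma~\ref{lem:prices} and put $s:=y+z$.  Call a part
\emph{regular} if it satisfies~\eqref{eq:part}.  A piece of size $1$ has
$y=z=0$.  If $u,v$ are distinct points of a piece $S$, then
adding~\eqref{eq:piece} for $u$ and for $v$ gives
\begin{equation}\label{eq:pair}
  s(u)+s(v)\le2\psi(|S|)-2z(S\setminus\{u,v\}).
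\end{equation}

(i) By~\eqref{eq:pair}, a piece $S$ of size $j$ has $s(S)\le j$.  Hence
$s(W)\le jn_j$.  A regular part $A$ of size $j$ has $y(A)\ge1$,
by~\eqref{eq:part} and $z\le y$.  If $y(A)=1$, then integrality and
\eqref{eq:part} show that the point with $y(v)=1$ also has $z(v)=1$.  In either
case $s(A)\ge2$.  At least $|W|-(j-1)r$ parts have size $j$, and at most
$\eps|W|$ of them are not regular.  The bound follows.

(ii) Give each point $v$ the charge
\[
  \chi(v):=
  \begin{cases}
    5&\text{if }y(v)=0,\\
    0&\text{if }z(v)\ge1,\\
    5/2&\text{if neither holds and }s(v)<1,\\
    2&\text{if neither holds and }s(v)=1,\\
    1&\text{if neither holds and }s(v)>1.
  \end{cases}
\]
The first two cases exclude each other because $z\le y$.  We show that pieces
of sizes $1$, $3$, $4$ have total charge at least $5$, $6$, $3$ respectively,
and that regular parts have total charge at most $10$.  Since every part has
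charge at most $20$, this proves~(ii).

A piece of size $1$ has charge $5$.  Consider a piece of size $3$.  If one of
its points has $z\ge1$, then the other two have $y=0$ by~\eqref{eq:piece}, and
the charge is $10$.  Suppose that none has.  If some point has $s>1$, then the
other two have $s<1$ by~\eqref{eq:pair}, and the charge is at least
$1+5/2+5/2=6$.  Otherwise all three points have charge at least $2$.

Consider a piece of size $4$, and let $h$ be the number of its points with
$z\ge1$.  If $h\le1$, then three points have charge at least $1$.  If $h=2$,
then the other two points satisfy $s(u)+s(v)\le2$ by~\eqref{eq:pair}.  One of
them has charge at least $2$, and the other has charge at least $1$.  If
$h\ge3$, then some point has $y=0$ by~\eqref{eq:piece}, and it has charge $5$.

Finally, let $A$ be a regular part.  If no point of $A$ has $y=0$, then its
charge is at most $4\cdot5/2=10$.  If two points have $y=0$, then every other
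point has $z\ge1$ by~\eqref{eq:part}, and the charge is $10$.  Suppose that
exactly one point $o$ has $y(o)=0$.  If $|A|\le3$, the charge is at most
$5+2\cdot5/2=10$.  So let $A=\{o,u,v,w\}$.  Applying~\eqref{eq:part} with
$T=\{o,u,v\}$ to $u$ and to $v$ gives $s(u)+s(v)\ge2$, and the same holds for
the other two pairs from $\{u,v,w\}$.  If one of $u,v,w$ has $s<1$, then the
other two have $s>1$, and the charge is at most $5+5/2+1+1<10$.  Otherwise all
three have $s\ge1$.  Applying~\eqref{eq:part} with $T=A$ to $u$ and to $v$
gives
\[
  s(u)+s(v)+2y(w)\ge4+2\eps,
\]
so they do not all have $s=1$.  The charge is then at most $5+2+2+1=10$.
\end{proof}

\section{The Random Search}\label{sec:search}

We return to the hypergraph $\cJ$.  Let $\Omega$ be the set of probability
distributions $\mu$ on $V$ such that $\mu(x)\le1/(\eps n)$ for all $x$.  For
each $\mu\in\Omega$ we define random states $X_0,X_1,\ldots,X_{t_*}$, where
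\[
  K:=\eps^{-2},\qquad t_*:=6Kn.
\]
In $X_0$ every point is free.  Each step draws a point $x$ from $\mu$ and a
uniformly random \emph{root} $v\in V$, with all draws independent.  Given the
current state $X$, let $F(X,x)$ be the graph on $V$ in which two points are
adjacent if they share a piece of $X$ or a part of $\cO_x$.  We fix an ordering
of the subsets of $V$ to break ties.  There are two kinds of step.

In a \emph{greedy $j$-step}, we look at the part of $\cO_x$ containing $v$.  If
it has at least $j$ free points, the first $j$-set of them becomes a piece
labelled $x$.  Otherwise nothing changes.

A \emph{search step} uses one of the rules $(j,\varphi,\psi)$.  The pieces of
size at most $j$, and their points, are called \emph{active}.  A set $R$ of
active points is \emph{admissible} if $|R|\le M$, it is connected in $F(X,x)$,
it meets every part of $\cO_x$ in at most $j$ points, and $\Gamma(R)>0$.  Here
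$\Gamma$ is given by~\eqref{eq:gain}, with sums over the parts of $\cO_x$ and
the active pieces.  If no admissible set contains $v$, nothing changes.
Otherwise we take the first such set $R$ and make the following \emph{move}.
The points of $R$ leave their pieces, whose remainders keep their labels.  Each
nonempty set $A\cap R$ with $A\in\cO_x$ becomes a piece labelled $x$.  Finally,
every new or reduced piece $S$ with $\varphi(|S|)=0$ is split into free points.

The process has six stages of $Kn$ steps each:
\begin{enumerate}
\item[1.] greedy $5$-steps;
\item[2.] search steps with the $4$-packing rule;
\item[3.] greedy $4$-steps;
\item[4.] search steps with the $3$-packing rule;
\item[5.] search steps with the mixed rule;
\item[6.] greedy $2$-steps.
\end{enumerate}

A fixed point argument will choose the time at which we stop, so we need an
estimate that holds at every time.  Let $n_i$ now denote the expected number of
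pieces of size $i$ at the time under consideration, and put
$d:=n_4+2n_3+3n_2$.  Then $\ell=n_1$ and
\begin{equation}\label{eq:identity}
  5k=n-\ell+d.
\end{equation}

\begin{lemma}\label{lem:trajectory}
For every $\mu\in\Omega$ and every time $t\le t_*$, there is $a\in[0,3/2]$ such
that
\begin{equation}\label{eq:trajectory}
  d+a\ell\lesssim\frac54(1+a)r.
\end{equation}
At time $t_*$ we may take $a=3/2$, and moreover $\ell\lesssim r$.
\end{lemma}

\begin{proof}
Consider first a stage of greedy $j$-steps.  Let $h(X)$ be the $\mu$-average
over $x$ of the number of parts of $\cO_x$ with at least $j$ free points.  This
quantity does not increase during the stage.  A step creates a piece with
probability at least $h(X)/n$, and at most $n$ pieces are created.  So at the
end of the stage we have $\EE h\le n/K\le\eps n$.  As parts have size at most
$9$, it follows that $\ell\lesssim(j-1)r$ at that time.  In particular,
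$\ell\lesssim r$ at time $t_*$.

Let $N$ be the value of $\ell$ after Stage~1, and let $\nu$ be the value of
$n_4$ after Stage~3.  Then $N\lesssim4r$.  The active points in Stages~2 and~5
are exactly those that were free after Stage~1.  The active points in Stage~4
are exactly those that were free after Stage~3.  Call a part \emph{overfull} if
it has more than $j$ active points.  By the previous paragraph, at any time in
a search stage the expected number of overfull parts of $\cO_x$, with $x$ drawn
from $\mu$, is at most $\eps n$.

Now consider a search stage.  Under a packing rule, a move increases the number
of pieces of size $j$ by $\Gamma(R)$.  Under the mixed rule, give pieces of
size $3$ weight $1$ and pieces of size $4$ weight $p$, where
$2+\eps\le p\le3$.  The weight of the pieces formed from $R$ and the weight
lost by the old pieces are both nondecreasing in $p$.  So a move increases the
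total weight by at least $\Gamma(R)$, for every such $p$.  Since
$\Gamma(R)\ge\eps$ and the total weight is at most $n$, each search stage
contains at most $n/\eps$ moves.

Let $Z=Z(X,x)$ be the union of the admissible sets.  Given $X$ and $x$, a step
makes a move with probability $|Z|/n$.  Hence there is a deterministic time in
the stage at which $\EE|Z|\le n/(\eps K)=\eps n$.  At this time, set aside every
active piece that meets $Z$ or an overfull part, and let $W$ be the union of
the other active pieces.  The expected number of points set aside is
$O(\eps n)$.  The pieces in $W$ form an $M$-stable partition with respect to
the restriction of $\cO_x$ to $W$.  Indeed, $\Gamma(R)$ is additive over the
connected components of $R$ in $F(X,x)$, so a violating set would have an
admissible component, which would lie in $Z$.

We apply Lemma~\ref{lem:count} to $W$ and take expectations.  Since $n_4$ does
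not decrease in Stages~2 and~3, and $n_3$ does not decrease in Stage~4, we
obtain
\begin{align}
  \nu&\gtrsim\tfrac12(N-3r),\label{eq:four}\\
  n_3&\gtrsim\tfrac23(N-4\nu-2r)
     &&\text{at the end of Stage 4},\label{eq:three}\\
  3d+5\ell&\lesssim10r
     &&\text{at some time $t_1$ in Stage 5}.\label{eq:mixed}
\end{align}
Throughout Stages~2 to~5 we have $n_2=0$ and $N=\ell+3n_3+4n_4$.

We can now verify~\eqref{eq:trajectory}.  In Stages~1 to~3 we have
$d=n_4\le N/4\lesssim r$, so $a=0$ works.  In Stage~4 we have $n_4=\nu$, and
\eqref{eq:four} gives
\[
  d+\tfrac23\ell=\tfrac23N-\tfrac53\nu\le\tfrac23N-\tfrac43\nu\lesssim2r.
\]
Since $2<25/12$, the value $a=2/3$ works.  At the end of Stage~4,
\eqref{eq:three} and~\eqref{eq:four} give
\[
  d+\ell=N-3\nu-n_3\lesssim\frac{N-\nu+4r}3\lesssim\frac{N+11r}6
  \lesssim\frac{5r}2.
\]
In Stage~5 the quantity $d+\ell=N-(n_3+3n_4)$ does not increase, so $a=1$ works
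throughout that stage.  At time $t_1$, by~\eqref{eq:mixed},
\[
  d+\tfrac32\ell=\tfrac14(d+\ell)+\tfrac14(3d+5\ell)\lesssim\frac{25r}8.
\]
In Stage~5 we have $d+\frac32\ell=\frac32N-\frac52(n_3+2n_4)$, and
$n_3+2n_4$ is within $\eps n$ of the nondecreasing quantity $n_3+(2+\eps)n_4$.
So the last estimate still holds at the end of Stage~5.  Each new piece in
Stage~6 adds $3$ to $d$ and subtracts $2$ from $\ell$.  Hence $a=3/2$ works
throughout Stage~6.
\end{proof}

\begin{lemma}\label{lem:local}
There is $C=C(\eps)$ such that $X_t$ is $C$-local for all $\mu\in\Omega$ and
$t\le t_*$.
\end{lemma}

\begin{proof}
The graph $F(X,x)$ has maximum degree at most $4+8=12$, so its balls of radius
$M$ have at most $b:=13^M$ points.  A step with draws $(x,v)$ changes $X(u)$
only for $u$ in the ball of radius $M$ about $v$.  Its effect is determined by
$x$, $v$, and the values $X(u)$ on that ball.  In particular, a given point
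acquires the label $x$ in a given step with probability at most $\mu(x)b/n$.
Summing over the steps gives~(L1) with the constant $6Kb/\eps$.

Suppose that two states $X,X'$ differ at $q$ points, and apply the same step to
both.  For each $x$, at most $bq$ roots have one of these points in their ball
in $F(X,x)$.  Such a root creates at most $2b$ new differences, and any other
root creates none.  So the expected number of differences after the step is at
most $(1+2b^2/n)q$.

Write $X:=X_t$, and let $\cF_i$ be the $\sigma$-field generated by the first
$i$ draws.  For $1\le i\le t$, let $X^{(i)}$ be the state at time $t$ when step
$i$ is skipped and all other draws are kept.  Put
\[
  I_i(v):=\PP\bigl(X(v)\ne X^{(i)}(v)\mid\cF_i\bigr),\qquad
  J_i(v):=I_i(v)+\EE[I_i(v)\mid\cF_{i-1}].
\]
Skipping a step creates at most $b$ differences.  Therefore
$\sum_vI_i(v)\le\Lambda:=b\exp(12Kb^2)$, and $\sum_vJ_i(v)\le2\Lambda$.

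Let $f$ be the indicator of an event determined by $(X(u))_{u\in U}$, and let
$f^{(i)}$ be the same function of $X^{(i)}$.  As $f^{(i)}$ does not depend on
the $i$th draw,
\[
  \EE[f\mid\cF_i]-\EE[f\mid\cF_{i-1}]
  =\EE[f-f^{(i)}\mid\cF_i]-\EE[f-f^{(i)}\mid\cF_{i-1}].
\]
This has absolute value at most $\sum_{u\in U}J_i(u)$.  The covariance of two
such indicators is the sum over $i$ of the expected products of their
martingale differences.  Hence (L2) holds with
\[
  G(u,v):=\sum_{i=1}^t\EE[J_i(u)J_i(v)],\qquad
  \sum_{u,v}G(u,v)\le24K\Lambda^2n.\qedhere
\]
\end{proof}

We now choose $\mu$ and $t$ so that the labels match the free points.

\begin{lemma}\label{lem:balance}
There are $\mu\in\Omega$ and an integer $t\in[0,t_*]$ such that $X_t$ satisfies
\[
  \sum_x(k_x-\ell_x)_+\lesssim0,
\]
and either $t=t_*$ or $|k-\ell|\lesssim0$.
\end{lemma}

\begin{proof}
For integer $t$, the numbers $k_x$ and $\ell_x$ are polynomials in $\mu$.
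Extend them to real $t$ by linear interpolation.  Then
\[
  \Phi(\mu,t):=\bigl((\ell_x-k_x)_{x\in V},\ \ell-k\bigr)
\]
is continuous on the nonempty compact convex set $\Omega\times[0,t_*]$.  Apply
Brouwer's theorem to the map which sends $\xi$ to the point of this set nearest
to $\xi+\Phi(\xi)$.  We obtain $\xi=(\mu,t)$ such that
\begin{equation}\label{eq:fixed}
  \langle\Phi(\xi),\xi'-\xi\rangle\le0
  \qquad\text{for all }\xi'\in\Omega\times[0,t_*].
\end{equation}

If $k>\ell$, then~\eqref{eq:fixed} forces $t=0$, which is impossible because
$k=0$ at time $0$.  So $k\le\ell$.  If $k<\ell$, then~\eqref{eq:fixed} forces
$t=t_*$.

Suppose that $k_x>\ell_x$ for some $x$.  Then $k_x>0$, and so $\mu(x)>0$.  Every
$x'$ with $\ell_{x'}>k_{x'}$ must have $\mu(x')=1/(\eps n)$, since otherwise
moving a little mass from $x$ to $x'$ would contradict~\eqref{eq:fixed}.  There
are thus at most $\eps n$ such points $x'$.  Using $k\le\ell$, we get
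\[
  \sum_x(k_x-\ell_x)_+\le\sum_x(\ell_x-k_x)_+\le\eps n.
\]
If there is no such $x$, the sum on the left is zero.

Finally, round $t$ down to an integer.  A step affects at most $b=13^M$ points,
so this changes the numbers $k_x$ and $\ell_x$ by at most $3b\le\eps n$ in
total.
\end{proof}

\section{Constructing the Cover via Kahn's Theorem}\label{sec:round}

Hypergraphs in this section may have repeated edges, which are counted with
multiplicity.  We need the following theorem of Kahn~\cite{KahnList}, which
extends a result of Pippenger and Spencer~\cite{PS}.  Its stronger list version
is quoted, with the same conventions, as Theorem~2 of~\cite{Siv}.

\begin{theorem}[Kahn]\label{thm:kahn}
Given an integer $s\ge2$ and $\eps>0$, there are $\theta>0$ and $D_0$ with the
following property.  Let $D\ge D_0$.  If a hypergraph has edges of size at most
$s$, every vertex lies in at most $D$ edges, and every two vertices lie
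together in at most $\theta D$ edges, then its edges can be partitioned into at
most $(1+\eps)D$ matchings.
\end{theorem}

We use it through a standard weighted consequence; compare~\cite{KahnLP}.  Let
$\theta$ be the constant given by Theorem~\ref{thm:kahn} for $s=6$.

\begin{corollary}\label{cor:kahn}
Let $w$ and $\gamma$ be nonnegative functions on the edges of a finite
hypergraph whose edges have sizes between $2$ and $6$.  Suppose that the edges
through any vertex have total $w$-weight at most $1$, and that the edges
through any two vertices have total $w$-weight at most $\theta$.  Then some
matching $\cM$ satisfies
\[
  \sum_{e\in\cM}\gamma(e)\ge\frac1{1+\eps}\sum_e\gamma(e)w(e).
\]
\end{corollary}

\begin{proof}
Take $\lfloor Dw(e)\rfloor$ copies of each edge $e$ and apply
Theorem~\ref{thm:kahn}.  One of the matchings has $\gamma$-weight at least
$\sum_e\gamma(e)\lfloor Dw(e)\rfloor/((1+\eps)D)$.  Now let $D\to\infty$.
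\end{proof}

\begin{lemma}\label{lem:round}
If $n$ is sufficiently large in terms of $C$ and $\eps$, then every $C$-local
random state $X$ satisfies
\[
  \tau(\cJ)\lesssim\frac{k+\ell}2+2\sum_x(k_x-\ell_x)_+.
\]
\end{lemma}

\begin{proof}
We cut the pieces of $X$ into cells, so that different cells of a typical piece
are almost independent.  We then use Corollary~\ref{cor:kahn} to reassemble the
cells of a single outcome, attaching a label to each reassembled piece.

\smallskip
\noindent\emph{Weights.}
A \emph{candidate} is a pair $e=(x,S)$, where $2\le|S|\le5$ and $S$ lies in a
part of $\cO_x$.  The set $\bar e:=S\cup\{x\}$ lies in a block.  Put
\[
  \gamma(e):=\frac{|S|-1}2\le2,\qquad
  w(e):=\PP(S\text{ is a piece labelled }x)\cdot\min\{1,\ell_x/k_x\},
\]
with $w(e):=0$ if $k_x=0$.  The total weight is at most $n$.  The candidates
with first entry $x$ have weight at most $\ell_x$, so those with $v\in\bar e$
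have weight at most $(1-\ell_v)+\ell_v=1$.  Also
\begin{equation}\label{eq:total}
  \sum_e\gamma(e)w(e)\ge\frac{n-\ell-k}2-2\sum_x(k_x-\ell_x)_+.
\end{equation}

\smallskip
\noindent\emph{Choice of scale.}
With $G$ as in~(L2), define
\[
  H(u,v):=G(u,v)+\sum_{e:\,u,v\in\bar e}w(e).
\]
Then $\sum_{u,v}H(u,v)\le C'n$, where $C':=C+36$.  Call $u$ \emph{good} if
$\sum_vH(u,v)\le C'/\eps$.  All but at most $\eps n$ points are good.

For $\delta>0$, choose $L\ge1$, depending only on $\delta,C,\eps$, such that
every $n$-vertex graph of maximum degree at most $C'/(\eps\delta)$ has at most
$Ln$ connected vertex sets of size at most $5$.  Put $\rho:=\eps/L$.  Choose
$\delta'\in(0,\delta)$, again depending only on $\delta,C,\eps$, such that
\begin{equation}\label{eq:scale}
  15\rho^{-6}\delta'\le\min\{\eps,\theta\},\qquad
  4\rho^{-12}(30+5C'/\eps)\delta'\le\rho^2.
\end{equation}
Call $e$ \emph{$\delta$-ambiguous} if two distinct points $u,v\in\bar e$ satisfy
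$\delta'\le H(u,v)<\delta$.  Consider the first $15/\eps$ terms of the sequence
$1,1',(1')',\ldots$ obtained by iterating $\delta\mapsto\delta'$.  Each
candidate is ambiguous for at most $\binom62=15$ of them.  So we may fix a term
$\delta$ for which the ambiguous candidates have weight at most $\eps n$.

\smallskip
\noindent\emph{Cells.}
Join two distinct good points $u,v$ if $H(u,v)\ge\delta$, and call the
resulting graph on $V$ the \emph{heavy graph}.  Its maximum degree is at most
$C'/(\eps\delta)$.  A \emph{cell} is a nonempty set of at most $5$ points which
is connected in the heavy graph, so there are at most $Ln$ cells.  The
\emph{cells of $X$} are the components of the subgraphs induced on the pieces
of $X$; they partition $V$.  For each cell $Q$, let $\one_Q$ be the indicator
that $Q$ is a cell of $X$, put $p(Q):=\EE\one_Q$, and fix a point $v_Q\in Q$.
Since $\one_Q$ is determined by $X(v_Q)$, induction and~(L2) give
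\begin{equation}\label{eq:product}
  \Bigl|\EE\prod_{i=1}^h\one_{Q_i}-\prod_{i=1}^hp(Q_i)\Bigr|
  \le\sum_{i<i'}G(v_{Q_i},v_{Q_{i'}})
\end{equation}
for any cells $Q_1,\ldots,Q_h$, not necessarily distinct.

Discard the ambiguous candidates, and those for which $\bar e$ contains a point
that is not good.  This costs weight at most $2\eps n$.  Also discard $(x,S)$ if
$x\in S$ or $x$ is joined to a point of $S$.  By~(L1), this costs at most
$C(1+C'/(\eps\delta))$, which is at most $\eps n$ for large $n$.

The \emph{cells of} a remaining candidate $e=(x,S)$ are $\{x\}$ and the
components of $S$ in the heavy graph.  There are between $2$ and $6$ of them,
and we write $Q\in e$ if $Q$ is one of them.  For every cell $Q$,
\begin{equation}\label{eq:load}
  \sum_{e\ni Q}w(e)\le p(Q).
\end{equation}
To see this, consider the events that $S$ is a piece labelled $x$, over all
$(x,S)$ such that $Q$ is a component of $S$.  If $Q=\{v\}$, add the event that
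$v$ is free, whose probability $\ell_v$ bounds the weight of the candidates
with first entry $v$.  These events are disjoint, and each implies that $Q$ is
a cell of $X$.

Lastly, discard every candidate which has a cell $Q$ with $p(Q)<\rho$.
By~\eqref{eq:load}, this costs at most $\rho Ln=\eps n$.  From now on, $e$ and
$f$ range over the surviving candidates.  By construction,
\begin{equation}\label{eq:far}
  H(u,v)<\delta'\quad\text{whenever $u$ and $v$ lie in different cells of some
  $e$.}
\end{equation}

\smallskip
\noindent\emph{A random fractional matching.}
Define
\[
  w'(e):=w(e)\prod_{Q\in e}\frac{\one_Q}{p(Q)},\qquad
  \lambda(Q):=\sum_{e\ni Q}w'(e).
\]
By~\eqref{eq:product}, \eqref{eq:far}, and~\eqref{eq:scale}, we have
$\EE w'(e)\ge(1-\eps)w(e)$.  We claim that every cell $Q$ satisfies
\begin{equation}\label{eq:excess}
  \EE(\lambda(Q)-1)_+\le\rho.
\end{equation}

We may assume that $Q$ is a cell of some surviving candidate.  For $e\ni Q$,
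let $Y_e$ be the product of $\one_{Q'}/p(Q')$ over the other cells $Q'$ of $e$.
By~\eqref{eq:load},
\[
  \lambda(Q)-1\le\Xi:=\frac{\one_Q}{p(Q)}\sum_{e\ni Q}w(e)(Y_e-1).
\]
For $e,f\ni Q$, expand $\EE[\one_Q(Y_e-1)(Y_f-1)]$ into four terms and apply
\eqref{eq:product} to each.  The main terms cancel.  There are at most $30$
pairs of cells within $e$ or within $f$, and each contributes less than
$\delta'$ to the right side of~\eqref{eq:product}.  Therefore
\[
  \EE\,\Xi^2\le4\rho^{-12}\sum_{e,f\ni Q}w(e)w(f)
  \Bigl(30\delta'+\sum_{Q'\in e,\ Q'\ne Q}\ \sum_{Q''\in f,\ Q''\ne Q}
  G(v_{Q'},v_{Q''})\Bigr).
\]
For any point $u$, consider the candidates $f\ni Q$ which have a cell
$Q''\ne Q$ with $v_{Q''}=u$.  If there are any, their total weight is at most
$H(v_Q,u)$, which is less than $\delta'$ by~\eqref{eq:far}.  Since $v_{Q'}$ is
good, it follows that
\[
  \sum_{f\ni Q}w(f)\sum_{Q''\in f,\ Q''\ne Q}G(v_{Q'},v_{Q''})
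  \le\delta'\sum_uG(v_{Q'},u)\le\delta'C'/\eps.
\]
There are at most $5$ choices of $Q'$ for each $e$, and $\sum_{e\ni Q}w(e)\le1$.
Hence $\EE\,\Xi^2\le\rho^2$ by~\eqref{eq:scale}, which proves~\eqref{eq:excess}.

\smallskip
\noindent\emph{The cover.}
Summing~\eqref{eq:excess} over the at most $Ln$ cells, we see that some outcome
of $X$ satisfies
\[
  \sum_e\gamma(e)w'(e)-2\sum_Q(\lambda(Q)-1)_+
  \ge(1-\eps)\sum_e\gamma(e)w(e)-2\eps n.
\]
Fix such an outcome.  The candidates with $w'(e)>0$ form a hypergraph whose
vertices are the cells of $X$.  Lower the weights $w'$ at one overloaded cell
after another, until every cell has load at most $1$.  This reduces
$\sum_e\gamma(e)w'(e)$ by at most $2\sum_Q(\lambda(Q)-1)_+$.  By~\eqref{eq:far}
and the definition of $H$, the edges through any two cells have total
$w'$-weight at most $\rho^{-6}\delta'\le\theta$.  So Corollary~\ref{cor:kahn}
applies.  Together with~\eqref{eq:total}, and allowing for the discarded
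weight, it gives a matching $\cM$ with
\[
  \sum_{e\in\cM}\gamma(e)\gtrsim\frac{n-\ell-k}2-2\sum_x(k_x-\ell_x)_+.
\]
The sets $\bar e$ with $e\in\cM$ are disjoint, each lies in a block, and
$|\bar e|=2\gamma(e)+2$.  Covering all other points in pairs gives
$\tau(\cJ)\le(n+1)/2-\sum_{e\in\cM}\gamma(e)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
Take $\mu$ and $t$ from Lemma~\ref{lem:balance}.  Lemmas~\ref{lem:local}
and~\ref{lem:round}, applied to $X_t$, give $\tau(\cJ)\lesssim(k+\ell)/2$.  By
\eqref{eq:identity} and Lemma~\ref{lem:trajectory}, there is $a\in[0,3/2]$ with
\begin{equation}\label{eq:final}
  5k+(1+a)\ell\lesssim n+\frac54(1+a)r.
\end{equation}

If $t=t_*$, then we may take $a=3/2$, and $\ell\lesssim r$.  Adding
$\frac52\ell\lesssim\frac52r$ to~\eqref{eq:final} gives
$5(k+\ell)\lesssim n+45r/8$.

Otherwise $|k-\ell|\lesssim0$, and the left side of~\eqref{eq:final} is
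$(6+a)(k+\ell)/2+O(\eps n)$.  Since $n\le35r/8$ by~\eqref{eq:range},
\[
  (6+a)\Bigl(\frac n{10}+\frac{9r}{16}\Bigr)-n-\frac54(1+a)r
  =\frac{(34-11a)r}{16}-\frac{(4-a)n}{10}
  \ge\frac{(6-4a)r}{16}\ge0.
\]

In both cases we conclude that
\[
  \tau(\cJ)\lesssim\frac{k+\ell}2\lesssim\frac n{10}+\frac{9r}{16}.
\]
The error term is $O(\eps r)$ with an absolute constant, so it is at most
$\eta r$ when $\eps$ is small enough.  This proves Lemma~\ref{lem:residual},
and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
We see no reason for $35/8$ to be the true constant.  Lemma~\ref{lem:balance}
and Lemma~\ref{lem:round} use little about the search beyond its locality, so a
local search with a better guarantee at all times would improve the theorem.
The present argument also uses only one extra point from each block, namely the
label, although the block may contain further useful points.
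\end{remark}

\end{document}
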